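\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\Vu}{\widehat V_{\mathrm{u}}}
\newcommand{\Zh}{\widehat Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\es}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The exact Gaussian boundary and sharp rates\\
for $U$-statistics of exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
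\maketitle

\begin{abstract}
For $U$-statistics of row-column exchangeable arrays with drifting laws, Le Minh (2026) gave
a contraction condition under which the standardized statistic is asymptotically Gaussian and
the unbiased variance estimator is ratio-consistent. That theorem needs uniform fourth moments,
its converse needs compactness, and both need comparable numbers of rows and columns. We remove
all three hypotheses. For arbitrary square-integrable kernels, asymptotic normality and
ratio-consistency are equivalent to each other, and they hold if and only if a Lindeberg
condition is satisfied and finitely many operator norms tend to zero. This extends the theorems
of Lindeberg--Feller and Raikov to every order of degeneracy. We also prove finite-sample bounds
for the error of the variance estimator and for the Kolmogorov distance of the standardized and
studentized statistics. Under fourth moments, they double the exponent of the contraction term
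in Le Minh's bound, and we show that the new exponents are optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(Y_{ij})$ be a dissociated row-column exchangeable (RCE) array: permuting its rows or its
columns does not change its law, and two subarrays with no row and no column in common are
independent. Given $m$ rows and $n$ columns, consider the $U$-statistic
\[
U_N=\binom mp^{-1}\binom nq^{-1}\sum_W h(Y_W),
\]
where $W$ runs over the $p\times q$ subarrays and the kernel $h$ is symmetric in the rows and in
the columns. Write $\theta_N$ and $\sigma_N^2$ for its mean and variance. An unbiased estimator
of $\sigma_N^2$ is $\Vu=U_N^2-\widehat\Theta$, where $\widehat\Theta$ is the average of
$h(Y_W)h(Y_{W'})$ over the pairs of subarrays with no row and no column in common.

Near a degenerate null hypothesis, projections of several orders contribute to $\sigma_N^2$, in
proportions that vary with the law. To know whether Gaussian tests based on $\Vu$ work uniformly,
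one must therefore let the law drift with the sample size. \citet[Thm.~1]{LM} did so for
$m\asymp n$. Under a uniform fourth-moment assumption (M4), that theorem gives
\begin{equation}\label{eq:old}
\E\big[(\Vu/\sigma_N^2-1)^2\big]\le C\big(L_N^{-1}+L_N^{-1/2}D_N^{1/2}+\Upsilon_N^{1/4}\big),
\qquad L_N=\min(m,n),
\end{equation}
and a central limit theorem, without a rate, when $\Upsilon_N\to0$. Here $D_N$ is the share of
the variance carried by disconnected graphs and $\Upsilon_N$ is a sum of contractions
(Sec.~\ref{sec:graphs}). Converses were obtained under a compactness assumption (K)
\citep[Thm.~3 and Cor.~4]{LM}. Sparse arrays can violate (M4), and interactions of growing rank
can violate (K). This paper locates the boundary without either assumption.

\subsection{Contributions}

\paragraph{Main result: the boundary under second moments.}
Assume only that the kernel is square-integrable, that $\sigma_N>0$ and that $L_N\to\infty$.
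Theorem~\ref{thm:main} shows that $(U_N-\theta_N)/\sigma_N$ is asymptotically standard normal if
and only if $\Vu/\sigma_N^2\to1$ in probability. Both properties are equivalent to the Gaussian
test having its nominal level and local power, and to an explicit condition on the projections.
In particular, under (M4), the condition $\Upsilon_N\to0$ is necessary as well as sufficient
(Cor.~\ref{cor:UI}).

\paragraph{Sharp rates.}
Theorem~\ref{thm:rate} bounds the error of $\Vu$ and the Kolmogorov distances of the standardized
and studentized statistics, for all $m\ge2p$ and $n\ge2q$. Under (M4), it replaces the right side
of \eqref{eq:old} by $C(L_N^{-1}+\Upsilon_N^{1/2})$ and gives the Berry--Esseen bound
$C(L_N^{-1/2}+\Upsilon_N^{1/4})$. None of these exponents can be improved
(Prop.~\ref{prop:lower}).

\paragraph{Why consistency forces normality.}
The estimator $\Vu$ is an indefinite quadratic form, and the fluctuations due to different
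projections can partly cancel in it. We show that, up to a negligible error, its conditional
expectation averaged over random half-samples dominates a sum of squares of jackknife type
(Lem.~\ref{lem:half}). Consistency thus makes this sum of squares asymptotically bounded. In
turn, this excludes both Poisson-type jumps and products of lower-order statistics.

\subsection{Relation to earlier work}

The problem, the graph quantities and the approximation of $\Vu$ by a sum over overlapping
projections come from \citet{LM}, who builds on the decomposition of \citet{JN}. For sample
means, Theorem~\ref{thm:main} reduces to the theorems of Lindeberg--Feller and Raikov
\citep[see][]{GK}. Ordinary $U$-statistics with varying kernels are the special case in which
$Y_{ij}$ does not depend on $j$. For these, sufficient conditions involving fourth moments were
given by \citet{Hall}, \citet{dJ} and \citet{DP17,DP19}. We know of no earlier characterization
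under second moments alone, even in that case.

For polynomials in Gaussian variables, where no Lindeberg condition arises, normality is
characterized by contractions or operator norms \citep{NP,HMP,Assaad}. Operator norms and
conditional second moments also govern the tail estimates of \citet{GLZ} and \citet{Latala},
which motivate our choice of quantities.

Kolmogorov bounds for standardized degenerate statistics appear in \citet{PS} and \citet{Dobler}.
\citet{Zhang} obtained them for generalized $U$-statistics with connected principal support
graphs. Bounds for studentized nondegenerate $U$-statistics are in \citet{LSZ}. Our proof of
Theorem~\ref{thm:rate} uses the monotonicity argument for exchangeable pairs of \citet{SZ} and
\citet{Zhang}, and a product estimate in the spirit of \citet{DP19}. The comparison of
projections by polynomial interpolation is a standard decoupling tool \citep[see][]{Kwapien}.

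For two-way means, \citet{Menzel} and \citet{HLSW} obtain uniform inference beyond the Gaussian
regime, by being conservative or by changing the estimator. We keep $U_N$ and $\Vu$ as they are.

\subsection{Outline}
Section~\ref{sec:framework} defines the projections and the quantities in our conditions.
Section~\ref{sec:results} states the results and gives examples. All proofs are in the
supplementary material that follows the references.

\subsection{Notation and convention}
The integers $p,q\ge1$ are fixed and $d=p+q$. Unless stated otherwise, $C$ denotes a positive
constant depending only on $(p,q)$, and $a\asymp b$ means $a/C\le b\le Ca$. We write
$(x)_k=x(x-1)\cdots(x-k+1)$, $x_+=\max(x,0)$ and $\E[X;E]=\E[X\one_E]$. With $\Phi$ the standard
normal distribution function, $\dK(X)=\sup_z|\P(X\le z)-\Phi(z)|$. We often omit the index $N$.

\section{Framework and preliminaries}\label{sec:framework}

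\subsection{Arrays with drifting laws}

We use the Aldous--Hoover--Kallenberg representation $Y_{ij}=\phi(\xi_i,\eta_j,\zeta_{ij})$,
where $\phi$ takes values in a Borel space and all the arguments are independent and uniform on
$[0,1]$ \citep{Kallenberg}. The objects $m,n,\phi,h$ depend on $N$ in an arbitrary way, subject
to the standing assumptions
\[
m\ge2p,\qquad n\ge2q,\qquad \E[h(Y_W)^2]<\infty,\qquad \sigma_N>0 .
\]
Put
\[
F_N=\frac{U_N-\theta_N}{\sigma_N},\qquad \Xi_N=\frac{\Vu}{\sigma_N^2},\qquad
\Zh_N(\mu)=\frac{F_N+\mu}{\Xi_N^{1/2}},
\]
with $\Zh_N(\mu)=0$ when $\Xi_N\le0$. Thus $\Zh_N(\mu)$ is the studentized statistic for testing
the value $\theta_N-\mu\sigma_N$. We write $\Zh_N=\Zh_N(0)$.

\subsection{The vertex-indexed Hoeffding decomposition}

Let $V$ be the disjoint union of the $m$ rows and the $n$ columns. A set $A\subseteq V$ with $r$
rows and $c$ columns has \emph{type} $\alpha=(r,c)$, and there are
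$\nu_\alpha=\binom mr\binom nc$ such sets. Let $x_A$ collect the variables
$\xi_i,\eta_j,\zeta_{ij}$ with $i,j\in A$, and set
\[
\E_A=\E[\,\cdot\mid x_A],\qquad \pi_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\E_B,\qquad
H_A=\pi_AH .
\]
The $\pi_A$ are mutually orthogonal projections, and $F=\sum_AF_A$. Only nonempty sets of type
$\alpha\le(p,q)$ contribute. For these, $F_A=f_\alpha(x_A)$, where $f_\alpha$ is invariant under
relabeling the rows or the columns of $A$.

\subsection{Lindeberg ratios and operator norms}

For $T\subseteq V$, the conditional variance carried by the projections that contain $T$ is
\[
\rho_T^2=\sum_{A\supseteq T}\E_T[F_A^2].
\]
The \emph{Lindeberg ratio} and the \emph{Lyapunov ratio} are
\[
\lambda_N(\epsilon)=\sum_{T\ne\es}\E[\rho_T^2;\rho_T>\epsilon],\qquad
\Lambda_N=\sum_{T\ne\es}\E[\rho_T^4]\in(0,\infty].
\]
Since the law of $\rho_T$ depends only on the type of $T$, each ratio involves a bounded number
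of integrals of the kernel.

For disjoint sets $A,B$ of types $\alpha,\beta$, integrate out the cells that join $A$ to $B$:
\[
g_{\alpha\beta}(x_A,x_B)=\E[F_{A\cup B}\mid x_A,x_B].
\]
Let $\|g_{\alpha\beta}\|_\op$ be the norm of the integral operator with this kernel, from
$L^2(x_B)$ to $L^2(x_A)$. Define
\[
\kappa_N=\max\big\{(\nu_\alpha\nu_\beta)^{1/2}\|g_{\alpha\beta}\|_\op:\
\alpha\ne0,\ \beta\ne0,\ \alpha+\beta\le(p,q)\big\}.
\]
For the two-way mean, $\kappa_N$ is the largest singular value of the latent row-column
interaction, divided by $(mn)^{1/2}\sigma_N$.

\subsection{Comparison with the graph quantities}\label{sec:graphs}

We recall the notation of \citet[Secs.~2--3]{LM}. A bipartite graph $G$, possibly with isolated
vertices, carries the variables of its vertices and of its edges. Let $\mathcal M_G$ be the space
of square-integrable functions of these variables that are orthogonal to all functions carried by
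a proper subgraph. Distinct labeled graphs give orthogonal spaces. If $G$ has $r$ rows and $c$
columns, let $p_G$ be $(p)_r(q)_c$ times the projection of $h(Y_W)$ on $\mathcal M_G$, for any
$W$ containing $G$. For a nonempty set $A$ of type $(r,c)\le(p,q)$,
\begin{equation}\label{eq:link}
F_A=\frac1{\sigma_N(m)_r(n)_c}\sum_{G\text{ with vertex set }A}p_G .
\end{equation}
With $w_G=\{|\mathrm{Aut}(G)|(m)_r(n)_c\}^{-1}$ and sums over isomorphism classes of nonempty
graphs, $\sigma_N^2=\sum_Gw_G\|p_G\|_2^2$ and
\[
D_N=\sigma_N^{-2}\sum_{G\text{ disconnected}}w_G\|p_G\|_2^2,\qquad
\Upsilon_N=\sigma_N^{-4}\sum_{G\text{ disconnected}}w_G^2\sum_{G=G_1\sqcup G_2}\|p_G\|_{S_4}^4 .
\]
The inner sum runs over the ordered splits of the components of $G$ into two nonempty groups.
For each split, $\|p_G\|_{S_4}^4$ is the sum of the fourth powers of the singular values of
$p_G$, seen as a kernel between the variables of $G_1$ and those of $G_2$.

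Consider three conditions on the normalized nonzero projections $\bar p_G=p_G/\|p_G\|_2$, as $N$
varies. The first two are those of \citet{LM}, and each implies the third.
\begin{description}
\item[(M4)] $\E[\bar p_G^{\,4}]\le C_{\mathrm{M4}}$ for every $G$.
\item[(K)] For every $G$, the functions $\bar p_G$ form a precompact subset of $L^2$.
\item[(UI)] For every $G$, the variables $\bar p_G^{\,2}$ are uniformly integrable.
\end{description}
The next proposition is proved in Section~\ref{sec:S-compare}.

\begin{proposition}\label{prop:compare}
\begin{enumerate}[(i)]
\item We always have $\kappa_N^4/C\le\Upsilon_N\le C\kappa_N^2$ and $\kappa_N^2\le CD_N$. Under
(K), also $D_N=O(\kappa_N^2)$.
\item Under (UI), if $L_N\to\infty$, then $\lambda_N(\epsilon)\to0$ for every $\epsilon>0$.
Under (M4), $\Lambda_N\le CC_{\mathrm{M4}}/L_N$.
\end{enumerate}
\end{proposition}

\section{The Gaussian boundary and rates of convergence}\label{sec:results}

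\subsection{The exact boundary}

The main theorem is proved in Section~\ref{sec:S-main}.

\begin{theorem}\label{thm:main}
If $L_N\to\infty$, the following statements are equivalent.
\begin{enumerate}[(a)]
\item $(U_N-\theta_N)/\sigma_N\dto\Nor(0,1)$.
\item $\Vu/\sigma_N^2\to1$ in probability.
\item $\Zh_N(\mu)\dto\Nor(\mu,1)$ for every $\mu\in\mathbb R$.
\item $\kappa_N\to0$, and $\lambda_N(\epsilon)\to0$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

The sequence of laws is arbitrary. Hence, if one of the four statements holds uniformly over a
class of laws, so do the other three. A practical consequence is that any proof of (a), by
whatever method, also justifies studentizing by $\Vu$.

By Proposition~\ref{prop:compare}, one may write $\Upsilon_N\to0$ instead of $\kappa_N\to0$ in
(d), and the following corollary is immediate.

\begin{corollary}\label{cor:UI}
Let $L_N\to\infty$. Under (UI), and in particular under (M4), each of (a), (b) and (c) is
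equivalent to $\Upsilon_N\to0$. Under (K) alone, each is equivalent to $D_N\to0$.
\end{corollary}

\begin{remark}[What is not settled]
In (c), the value $\mu=0$ is not enough. Take the mean of $Y_{ij}=a_i+b_i$, where all the
variables are independent, $a_i$ is standard normal, and $b_i=\pm m$ with probability $1/(2m^2)$
each and $b_i=0$ otherwise. With probability at least $1-1/m$ every $b_i$ vanishes, so
$\Zh_N\dto\Nor(0,1)$, whereas $F_N\dto\Nor(0,1/2)$. We do not know whether $\mu=0$ is enough
under (UI).
\end{remark}

\subsection{Finite-sample bounds}

The following theorem, proved in Section~\ref{sec:S-rate}, requires only the standing
assumptions.

\begin{theorem}\label{thm:rate}
There is a constant $C$, depending only on $(p,q)$, such that
\[
\big\|\Vu/\sigma_N^2-1\big\|_2+\dK(F_N)+\dK(\Zh_N)\le C\big(\Lambda_N^{1/2}+\kappa_N\big).
\]
\end{theorem}

Under (M4), Proposition~\ref{prop:compare} turns this into
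\begin{equation}\label{eq:new}
\E\big[(\Vu/\sigma_N^2-1)^2\big]\le C'\big(L_N^{-1}+\Upsilon_N^{1/2}\big),\qquad
\dK(F_N)+\dK(\Zh_N)\le C'\big(L_N^{-1/2}+\Upsilon_N^{1/4}\big),
\end{equation}
with $C'$ depending on $(p,q,C_{\mathrm{M4}})$. The same bounds hold with $D_N^2$ in place of
$\Upsilon_N$. For instance, the two product-form tests of \citet[Sec.~6]{LM} are studied on null
classes where (M4) holds and $D_N=O(L_N^{-1})$. On those classes, their rejection probabilities
are therefore within $O(L_N^{-1/2})$ of the nominal level.

The exponents in \eqref{eq:new} are optimal for all kernel dimensions, as
Section~\ref{sec:S-lower} shows.

\begin{proposition}\label{prop:lower}
There are absolute constants $c_0,\tau_0>0$ with the following property. For all $m\ge2p$,
$n\ge2q$ and $0\le\tau\le\tau_0$, some law and kernel satisfy (M4) with $C_{\mathrm{M4}}=9$, have
$\kappa_N\le\tau$ and $\Upsilon_N\le\tau^4$, and give
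\[
\min\big\{\|\Vu/\sigma_N^2-1\|_2,\ \dK(F_N),\ \dK(\Zh_N)\big\}\ge c_0\big(L_N^{-1/2}+\tau\big).
\]
\end{proposition}

\begin{example}[Sparse arrays]
Let the cells be independent Bernoulli variables with parameter $s=s_N\in(0,1/2]$, and let $h$ be
the product of the $pq$ centered cells $Y_{ij}-s$. When $s\to0$, both (M4) and (K) fail. Only
sets of type $(p,q)$ contribute, and any split of such a set is crossed by a cell, so
$\kappa_N=0$. For $T$ of type $\alpha=(r,c)$,
\[
\rho_T^2=\binom pr\binom qc\frac1{\nu_\alpha}\prod_{i,j\in T}\frac{(Y_{ij}-s)^2}{s(1-s)},
\]
where the product is over the $rc$ cells of $T$. Thus $\Lambda_N\asymp1/M_N$, with
$M_N=\min_{0\ne(r,c)\le(p,q)}m^rn^cs^{rc}$. If $M_N$ is bounded along a subsequence, take a
minimizing type. For small $\epsilon$, the events on which all the cells of $T$ equal one
contribute at least $2^{-pq}$ to $\lambda_N(\epsilon)$. Hence (a), (b) and (c) hold exactly when
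$M_N\to\infty$, and the errors in Theorem~\ref{thm:rate} are $O(M_N^{-1/2})$. For signed
four-cycles in a square array, the condition is $ns\to\infty$.
\end{example}

\clearpage
\section*{Supplementary material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

Section~\ref{sec:S-prelim} gives an exact formula for $\Vu$ and a bound on products of
projections. Sections~\ref{sec:S-rate} and~\ref{sec:S-main} prove Theorems~\ref{thm:rate}
and~\ref{thm:main}, in this order. Section~\ref{sec:S-props} proves the two propositions.

\section{Projections, variance identities and products}\label{sec:S-prelim}

\subsection{Preliminaries on projections}

By independence, $\E_A\E_B=\E_{A\cap B}$. It follows that
$\E_B\pi_A=\pi_A\E_B=\one\{A\subseteq B\}\pi_A$ and $\E_B=\sum_{A\subseteq B}\pi_A$ on $L^1$.
A variable lies in the range of $\pi_A$ if and only if it is a function of $x_A$ that is
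annihilated by $\E_{V\setminus v}$ for every $v\in A$. We say that $H$ has \emph{degree at most
$k$} if $H_A=0$ whenever $|A|>k$. For $v\in V$, put
\[
\partial_vH=H-\E_{V\setminus v}H=\sum_{A\ni v}H_A .
\]
The $\partial_v$ are commuting orthogonal projections. The variables \emph{attached} to $v$ are
its own variable and the cell variables in its row or column.

For $0\ne\alpha=(r,c)\le(p,q)$ we have $\nu_\alpha\asymp m^rn^c$ and $\nu_\alpha\ge L_N$. With
$g_{0\beta}=f_\beta$, Jensen's inequality and orthogonality give
\begin{equation}\label{eq:HS}
\nu_\alpha\nu_\beta\|g_{\alpha\beta}\|_2^2\le C\nu_{\alpha+\beta}\|f_{\alpha+\beta}\|_2^2
\le C\|F\|_2^2 .
\end{equation}

Let $H,H'\in L^2$ have degree at most $d$. If $A\cap A'=\es$, then $H_A$ and $H'_{A'}$ are
independent, and their product lies in the range of $\pi_{A\cup A'}$. Each union arises from at
most $4^d$ pairs. Hence, for all real weights $w_{AA'}$,
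\begin{equation}\label{eq:wick}
\Big\|\sum_{A\cap A'=\es}w_{AA'}H_AH'_{A'}\Big\|_2^2
\le4^d\sum_{A\cap A'=\es}w_{AA'}^2\|H_A\|_2^2\|H'_{A'}\|_2^2 .
\end{equation}
This bound involves second moments only.

\subsection{An exact formula for the variance estimator}

As in \citet{LM}, we compare $\Xi$ with $J=\sum_{A\cap A'\ne\es}F_AF_{A'}$. For $A,A'$ of types
$(r,c),(r',c')\le(p,q)$, let
\[
\omega_{AA'}=\frac{(m)_r(m)_{r'}}{(m)_{r+r'}}\,\frac{(n)_c(n)_{c'}}{(n)_{c+c'}},
\qquad\text{so that}\qquad
0\le\omega_{AA'}-1\le C\Big(\frac{rr'}m+\frac{cc'}n\Big).
\]

\begin{lemma}\label{lem:Vu}
We have
\begin{equation}\label{eq:Vu}
\Xi=F^2-\sum_{A\cap A'=\es}\omega_{AA'}F_AF_{A'} .
\end{equation}
Moreover, $\E[\Xi]=\E[J]=1$ and $\|\Xi-J\|_2\le C\min(L_N^{-1},\Lambda^{1/2})$.
\end{lemma}

\begin{proof}
Every subarray belongs to the same number of disjoint pairs, so subtracting a constant from $h$
does not change $\Vu$. We may thus assume $\theta=0$. Identify a subarray with its vertex set.
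By the symmetry of $h$, the projection $X_A=\pi_Ah(Y_W)$ is the same for all $W\supseteq A$, and
$\sigma F_A=(p)_r(q)_cX_A/\{(m)_r(n)_c\}$. For disjoint $A,A'$, the proportion of ordered
disjoint pairs $(W,W')$ with $A\subseteq W$ and $A'\subseteq W'$ is
\[
\frac{(p)_r(p)_{r'}}{(m)_{r+r'}}\,\frac{(q)_c(q)_{c'}}{(n)_{c+c'}} .
\]
Substituting $h(Y_W)=\sum_{A\subseteq W}X_A$ in $\widehat\Theta$ gives \eqref{eq:Vu}. The two
expectations follow by orthogonality.

Let $a_1$ and $a_2$ be the sums of $\E[\rho_{\{v\}}^2]$ over the rows and over the columns. Then
$a_1\le p$ and $a_2\le q$, and the Cauchy--Schwarz inequality gives $a_1^2\le m\Lambda$ and
$a_2^2\le n\Lambda$. By \eqref{eq:wick} with weights $\omega_{AA'}-1$, we have
$\|\Xi-J\|_2\le C(a_1/m+a_2/n)$, which proves the last claim.
\end{proof}

\subsection{Products of projections}

For any $T\subseteq V$, including $T=\es$, write $\rho_T(H)^2=\sum_{A\supseteq T}\E_T[H_A^2]$.

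\begin{lemma}\label{lem:product}
\begin{enumerate}[(i)]
\item If $H,H'\in L^2$ have degree at most $d$, then
$\E[H^2H'^2]\le C\sum_{T\subseteq V}\E[\rho_T(H)^2\rho_T(H')^2]$.
\item For any numbers $w_S(A,A')\in[-1,1]$,
\[
\sum_{S\ne\es}\Big\|\sum_{A\cap A'\ne\es}w_S(A,A')\,\pi_S(F_AF_{A'})\Big\|_2^2
\le C(\Lambda+\kappa^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ belongs to exactly one of $A$ and $A'$, then $\E_{V\setminus v}[H_AH'_{A'}]=0$. Hence
$\pi_S(H_AH'_{A'})=0$ unless $A\triangle A'\subseteq S\subseteq A\cup A'$. In that case there
are unique pairwise disjoint sets $I,T,P,P'$ with
\[
A=I\cup T\cup P,\qquad A'=I\cup T\cup P',\qquad S=T\cup P\cup P'.
\]
Put
\[
\mathcal K(T,P,P')=\sum_{I\subseteq V\setminus S}
\big|\E_S[H_{I\cup T\cup P}H'_{I\cup T\cup P'}]\big| .
\]
We have $\pi_S=\pi_S\E_S$, and a set $S$ with $|S|\le2d$ has at most $9^d$ partitions
$(T,P,P')$. Therefore
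\begin{equation}\label{eq:K}
\Big\|\sum_{A,A'}w_S(A,A')\pi_S(H_AH'_{A'})\Big\|_2^2
\le9^d\sum_{T\sqcup P\sqcup P'=S}\|\mathcal K(T,P,P')\|_2^2 .
\end{equation}

\textbf{Proof of (i).} Fix $T$, let
$a_P=\sum_{A\supseteq T\cup P}\E_{T\cup P}[H_A^2]$, and define $a'_{P'}$ from $H'$ in the same
way. By the Cauchy--Schwarz inequality, $\mathcal K(T,P,P')^2\le a_Pa'_{P'}$. Since
$\E_{T\cup P}\E_{T\cup P'}=\E_T$, we have $\E[a_Pa'_{P'}]=\E[(\E_Ta_P)(\E_Ta'_{P'})]$. Also,
$\sum_{P\subseteq V\setminus T}\E_Ta_P\le2^d\rho_T(H)^2$. Thus
\begin{equation}\label{eq:KT}
\sum_{P,P'}\|\mathcal K(T,P,P')\|_2^2\le4^d\,\E[\rho_T(H)^2\rho_T(H')^2].
\end{equation}
Summing \eqref{eq:K} over $S$, with all weights equal to one, proves (i).

\textbf{Proof of (ii).} Take $H=H'=F$. By \eqref{eq:KT}, the terms with $T\ne\es$ contribute at
most $C\Lambda$. When $T=\es$, the restriction $A\cap A'\ne\es$ lets us omit $I=\es$ from
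$\mathcal K$. Since $S\ne\es$, we may also assume $P\ne\es$, by symmetry. Let
$\alpha,\alpha',\beta$ be the types of $P,P',I$. The cells joining $I$ to $P$ occur only in
$F_{I\cup P}$, and those joining $I$ to $P'$ occur only in $F_{I\cup P'}$. Integrating them first
gives
\[
\E_S[F_{I\cup P}F_{I\cup P'}]=\int g_{\alpha\beta}(x_P,y)\,g_{\alpha'\beta}(x_{P'},y)\,dy .
\]
The $L^2$ norm of this function is at most $\|g_{\alpha\beta}\|_\op\|g_{\alpha'\beta}\|_2$. By
\eqref{eq:HS}, this is at most $C\kappa\,\nu_\beta^{-1}(\nu_\alpha\nu_{\alpha'})^{-1/2}$.
Summing over $I\ne\es$ gives
$\|\mathcal K(\es,P,P')\|_2^2\le C\kappa^2/(\nu_\alpha\nu_{\alpha'})$. There are at most
$\nu_\alpha\nu_{\alpha'}$ pairs $(P,P')$ of these types, so the terms with $T=\es$ contribute at
most $C\kappa^2$.
\end{proof}

\section{Finite-sample bounds: proof of Theorem~\ref{thm:rate}}\label{sec:S-rate}

Put $\delta=\Lambda^{1/2}+\kappa$. Lemma~\ref{lem:product}(ii) with unit weights gives
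$\var(J)\le C\delta^2$. By Lemma~\ref{lem:Vu},
\begin{equation}\label{eq:Xi}
\|\Xi-1\|_2\le C\delta .
\end{equation}
It remains to bound the Kolmogorov distances. For this we may assume $\delta\le1$.

\subsection{Resampling one vertex}

Let $H^{(v)}$ be obtained from $H$ by replacing the variables attached to $v$ with independent
copies, and let $\Delta_vH=H-H^{(v)}=\partial_vH-(\partial_vH)^{(v)}$. Exchanging these variables
with their copies preserves the joint law and changes the sign of $\Delta_vH$. We call this
operation the \emph{swap}. The operator $\E_V$ integrates out the copies. Define
\[
R=\sum_{A\ne\es}\frac{F_A}{|A|},\qquad
\Gamma=\frac12\sum_v\E_V[\Delta_vR\,\Delta_vF],\qquad
\chi_v=\E_V\big[|\Delta_vR|\,\Delta_vF\big].
\]
Note that $\sum_v\partial_vR=F$.

\begin{lemma}\label{lem:resample}
If $\delta\le1$, then
\[
\|\Gamma-1\|_2\le C\delta,\qquad \Big\|\sum_v\chi_v\Big\|_2\le C\delta,\qquad
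\sum_v\E[(1+F^2)(\Delta_vR)^2]\le C .
\]
\end{lemma}

\begin{proof}
\textbf{(i)} We have
$\Gamma=\frac12\sum_v\{\partial_vF\,\partial_vR+\E_{V\setminus v}[\partial_vF\,\partial_vR]\}$.
Thus $\E[\Gamma]=\E[F^2]=1$, and $\pi_S\Gamma$ has the form in Lemma~\ref{lem:product}(ii), with
\[
w_S(A,A')=\frac{|A\cap A'|+|(A\cap A')\setminus S|}{2|A'|}\in[0,1].
\]
This proves the first bound.

\textbf{(ii)} Let
$\Sigma_v=\sum_{w\in V}\{(\partial_v\partial_wF)^2+(\partial_v\partial_wR)^2\}$, where $w=v$ is
allowed. We have $\rho_T(\partial_v\partial_wR)\le\rho_T(\partial_v\partial_wF)$ and
$\sum_w\rho_T(\partial_v\partial_wF)^2\le d\,\E_T[\rho_{T\cup\{v\}}^2]$. Expand $\Sigma_v^2$,
and apply Lemma~\ref{lem:product}(i) and Jensen's inequality. This gives
\begin{equation}\label{eq:Sigma}
\sum_v\E[\Sigma_v^2]\le C\sum_v\sum_T\E[\rho_{T\cup\{v\}}^4]\le C\Lambda .
\end{equation}

The swap shows that $\E_{V\setminus v}\chi_v=0$, that is, $\chi_v=\partial_v\chi_v$. Hence
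$\E[\chi_v\chi_w]=\E[\partial_w\chi_v\,\partial_v\chi_w]$, and
\[
\Big\|\sum_v\chi_v\Big\|_2^2\le\sum_{v,w}\|\partial_w\chi_v\|_2^2 .
\]
Fix $v$ and put $a_w=\Delta_v\partial_wF$ and $b_w=\Delta_v\partial_wR$. Then $a_v=\Delta_vF$,
$b_v=\Delta_vR$ and $\sum_w(a_w^2+b_w^2)\le2\Sigma_v+2\Sigma_v^{(v)}$. The differences $a_v-a_w$
and $b_v-b_w$ involve no variable attached to $w$. Therefore $\partial_w$ annihilates
$\E_V[|b_v-b_w|(a_v-a_w)]$. Subtracting this variable from $\chi_v$ gives
\[
\|\partial_w\chi_v\|_2\le\big\||a_vb_w|+|b_va_w|+|a_wb_w|\big\|_2 .
\]
It follows that $\sum_w\|\partial_w\chi_v\|_2^2\le C\E[\Sigma_v^2]$, and \eqref{eq:Sigma} proves
the second bound.

\textbf{(iii)} First, $\sum_v\E[(\Delta_vR)^2]=2\sum_v\|\partial_vR\|_2^2\le2$. Next, the swap
and the identity $F^{(v)}=F-\Delta_vF$ give
\[
\E[F^2(\Delta_vR)^2]\le2\E\big[\{F^2+(F^{(v)})^2\}(\partial_vR)^2\big]
\le6\E[F^2(\partial_vR)^2]+C\E[\Sigma_v^2].
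\]
Since $\sum_v\rho_T(\partial_vR)^2\le\rho_T^2$ and $\rho_\es=1$, Lemma~\ref{lem:product}(i) gives
$\sum_v\E[F^2(\partial_vR)^2]\le C(1+\Lambda)$. Together with \eqref{eq:Sigma}, this proves the
third bound.
\end{proof}

\subsection{The Kolmogorov bounds}

We treat both statistics at once. Replacing $h$ by $-h$ if necessary, it suffices to compare the
distribution functions at points $z\ge0$. For the standardized statistic, let $\psi=0$. For the
studentized statistic, let $\psi$ be the point of $[-1/4,1/4]$ nearest to $(\Xi_+)^{1/2}-1$. In
both cases, $\psi$ is a $1$-Lipschitz function of $\Xi$ that vanishes at $\Xi=1$. Since $\Xi$ has
degree at most $2d$, \eqref{eq:Xi} gives
\begin{equation}\label{eq:psi}
\E|\psi|\le C\delta,\qquad
\sum_v\E[(\Delta_v\psi)^2]\le2\sum_v\|\partial_v\Xi\|_2^2\le4d\,\var(\Xi)\le C\delta^2 .
\end{equation}
Put $Z=F-z\psi$. In the studentized case, the events $\{\Zh\le z\}$ and $\{Z\le z\}$ coincide on
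$\{|\Xi-1|\le1/4\}$, whose complement has probability at most $C\delta^2$. In both cases, it is
therefore enough to prove $|\P(Z\le z)-\Phi(z)|\le C\delta$.

\textbf{(i)} The function
$\varphi(x)=\sqrt{2\pi}\,e^{x^2/2}\,\Phi(\min(x,z))\{1-\Phi(\max(x,z))\}$ solves Stein's equation
\[
\varphi'(x)=x\varphi(x)+\one\{x\le z\}-\Phi(z),
\]
which we also use to define $\varphi'(z)$. By \citet[Lem.~2.3]{CGS}, the function $x\varphi(x)$
is nondecreasing, and $|x\varphi(x)|$, $|\varphi'(x)|$ and $z\varphi(x)$ are at most one. Put
$u(x)=x\varphi(x)+\one\{x>z\}$. Then $u$ is nondecreasing, $|u|\le2$, and
$|\varphi'(x)-\varphi'(y)|\le|u(x)-u(y)|$.

By Mills' inequality, $|x\varphi(x)|\le1-\Phi(z)$ for $x\le0$, and
$x\varphi(x)\le e^{-3z^2/8}$ for $0\le x\le z/2$. Thus $z(|u|+|\varphi'|)\le C$ on
$(-\infty,z/2]$. On the other hand, $Z>z/2$ implies $z<4F$. Consequently,
\begin{equation}\label{eq:weight}
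z\{|u(Z)|+|\varphi'(Z)|\}\le C(1+|F|).
\end{equation}

\textbf{(ii)} Since $\E_V[\Delta_vR]=\partial_vR$, the swap gives
\[
\E[F\varphi(Z)]=\sum_v\E[\Delta_vR\,\varphi(Z)]
=\frac12\sum_v\E\big[\Delta_vR\,\{\varphi'(Z)\Delta_vZ+r_v\}\big],
\]
where $r_v=\int_{Z^{(v)}}^Z\{\varphi'(x)-\varphi'(Z)\}\,dx$. By the monotonicity of $u$, we have
$|r_v|\le\Delta_vZ\,\{u(Z)-u(Z^{(v)})\}$. Another swap yields
\[
\tfrac12\E|\Delta_vR\;r_v|\le\E\big[|\Delta_vR|\,\Delta_vZ\,u(Z)\big].
\]

\textbf{(iii)} Stein's equation gives
$\P(Z\le z)-\Phi(z)=\E[\varphi'(Z)-F\varphi(Z)+z\psi\varphi(Z)]$. Insert (ii), write
$\Delta_vZ=\Delta_vF-z\Delta_v\psi$, and apply \eqref{eq:weight} to the terms containing
$\Delta_v\psi$. We obtain
\[
|\P(Z\le z)-\Phi(z)|\le\E|1-\Gamma|+2\E\Big|\sum_v\chi_v\Big|+\E|\psi|
+C\sum_v\E\big[(1+|F|)\,|\Delta_vR|\,|\Delta_v\psi|\big].
\]
Each term is at most $C\delta$, by Lemma~\ref{lem:resample}, \eqref{eq:psi} and the
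Cauchy--Schwarz inequality. This proves Theorem~\ref{thm:rate}.\qed

\section{The exact boundary: proof of Theorem~\ref{thm:main}}\label{sec:S-main}

We first show that (d) implies (a), (b) and (c), and that (c) implies (b). We then show that each
of (a) and (b) implies a tail property (S), and that (S) implies (d).

\subsection{Sufficiency by truncation}

Assume (d), and choose $\epsilon=\epsilon_N\to0$ with $\lambda_N(\epsilon_N)\to0$. Put
\[
F_A^\circ=F_A\prod_{\es\ne T\subseteq A}\one\{\rho_T\le\epsilon\},\qquad
\widetilde F=\sum_{A\ne\es}\pi_AF_A^\circ .
\]
Each $\widetilde F_A$ is a symmetric function of $x_A$ determined by the type of $A$. Thus
$\widetilde F$ is a centered $U$-statistic, with a $p\times q$ kernel, of the array of triples
$(\xi_i,\eta_j,\zeta_{ij})$. By orthogonality,
\[
\|F-\widetilde F\|_2^2\le\sum_A\|F_A-F_A^\circ\|_2^2
\le\sum_A\sum_{\es\ne T\subseteq A}\E[F_A^2;\rho_T>\epsilon]=\lambda_N(\epsilon)\to0 .
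\]
By \eqref{eq:HS} applied to $F-\widetilde F$, the quantity $\kappa$ computed from $\widetilde F$
also tends to zero. For $\es\ne T\subseteq A$, the definition of $\pi_A$ and Jensen's inequality
give
\[
\E_T[\widetilde F_A^2]\le2^d\sum_{B\subseteq A}\E_{B\cap T}[(F_A^\circ)^2]
\le4^d\sum_{T'\subseteq T}\E_{T'}[(F_A^\circ)^2].
\]
Since $\sum_{A\supseteq T}\E_T[(F_A^\circ)^2]\le\rho_T^2\one\{\rho_T\le\epsilon\}\le\epsilon^2$,
we obtain $\rho_T(\widetilde F)^2\le8^d\epsilon^2$. Hence
\[
\sum_{T\ne\es}\E[\rho_T(\widetilde F)^4]\le C\epsilon^2\|\widetilde F\|_2^2\to0 .
\]

Let $\widetilde\Xi$ be the right side of \eqref{eq:Vu} with $\widetilde F$ in place of $F$. As
$\|\widetilde F\|_2\to1$, Theorem~\ref{thm:rate} gives $\widetilde F\dto\Nor(0,1)$ and
$\widetilde\Xi\to1$ in $L^2$. By \eqref{eq:wick} and the Cauchy--Schwarz inequality,
$\E|\Xi-\widetilde\Xi|\le C\|F-\widetilde F\|_2\to0$. This proves (a) and (b), and (c) follows by
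Slutsky's lemma.

Now assume (c). We have $\Zh(\mu)-\Zh(0)=\mu X$, where $X=\Xi^{-1/2}$ if $\Xi>0$ and $X=0$
otherwise. For $\mu,\epsilon>0$, a union bound gives
$\limsup_N\P(|X-1|>\epsilon)\le4\Phi(-\mu\epsilon/2)$. Letting $\mu\to\infty$ proves (b).

\subsection{Comparison of tails}

For a random variable or a Euclidean random vector $X$, and $t\ge0$, let
\[
e_t(X)=\E[(|X|-t)_+^2].
\]
Write $X\preceq X'$ if $e_t(X/C)\le e_t(X')$ for all $t\ge0$. We call a sequence $(X_N)$ in $L^2$
\begin{itemize}
\item \emph{asymptotically bounded} if $e_t(X_N)\to0$ for some $t$;
\item \emph{asymptotically sub-Gaussian} if, for some $K<\infty$ and all $t\ge0$,
$\limsup_Ne_t(X_N)\le Ke^{-t^2/K}$.
\end{itemize}
The first property implies the second, and both pass from $X_N'$ to $X_N$ when
$X_N\preceq X_N'$. The second makes $|X_N|^2$ uniformly integrable, because
\begin{equation}\label{eq:et}
e_t(X)\le\E[|X|^2;|X|>t]\le4e_{t/2}(X).
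\end{equation}
The function $y\mapsto(\sqrt y-t)_+^2$ is convex. Hence, for every $\sigma$-field $\mathcal G$,
\begin{equation}\label{eq:jensen}
e_t\big(\E[|X|^2\mid\mathcal G]^{1/2}\big)\le e_t(X).
\end{equation}
Finally, let $X_1,\dots,X_k$ be independent and centered given $\mathcal G$, and let
$\varepsilon_i$ be independent uniform signs, independent of everything else. The symmetrization
inequalities \citep[Lem.~6.3]{LT}, applied conditionally, state that
\begin{equation}\label{eq:sym}
e_t\Big(\frac12\sum_i\varepsilon_iX_i\Big)\le e_t\Big(\sum_iX_i\Big)
\le e_t\Big(2\sum_i\varepsilon_iX_i\Big).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $H$ be a square-integrable random vector whose coordinates have degree at most $d$. For every
$B\subseteq V$ and every function $b:\{0,\dots,d\}\to[-2^d,2^d]$,
\[
\sum_Ab(|A\cap B|)H_A\preceq H .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the operator
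$\mathsf P_s=\sum_{B'\subseteq B}(1-s)^{|B'|}s^{|B\setminus B'|}\E_{V\setminus B'}$ is an average
of conditional expectations. It multiplies $H_A$ by $s^{|A\cap B|}$, with $0^0=1$. Inverting a
Vandermonde matrix gives $b(k)=\sum_{j=0}^da_j(j/d)^k$ for $0\le k\le d$, with
$\sum_j|a_j|\le C$. The left side is then $\sum_ja_j\mathsf P_{j/d}H$. We conclude by Jensen's
inequality, since $x\mapsto(|x|-t)_+^2$ is even, convex and zero at the origin.
\end{proof}

\begin{lemma}\label{lem:iid}
Let $k_N\to\infty$. Suppose that $X_{N,1},\dots,X_{N,k_N}\in L^2$ are i.i.d.\ and centered given
$\mathcal G_N$. Put $X_N=\sum_iX_{N,i}$ and $s_N^2=\E[X_N^2\mid\mathcal G_N]$. If $X_N$ is
asymptotically sub-Gaussian, then:
\begin{enumerate}[(i)]
\item $k_N\,e_\epsilon(X_{N,1})\to0$ for every $\epsilon>0$;
\item $s_N$ is asymptotically bounded;
\item if $X_N$ is asymptotically bounded, then $\E[X_N^2]\to0$.
\end{enumerate}
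\end{lemma}

\begin{proof}
\textbf{Proof of (i).} By \eqref{eq:sym}, $X_N^\varepsilon=\sum_i\varepsilon_iX_{N,i}$ is
asymptotically sub-Gaussian. Averaging over the signs in \eqref{eq:jensen} shows that
$\sum_iX_{N,i}^2$ is uniformly integrable. By \eqref{eq:et}, it therefore suffices to prove that
$\max_i|X_{N,i}|\to0$ in probability.

Suppose that $\P(\max_i|X_{N,i}|>\epsilon)\ge\eta>0$ along a subsequence. Fix an integer $k$ and,
for $k_N\ge k$, choose $k$ disjoint groups of $\lfloor k_N/k\rfloor$ indices. All the indices can
be covered by $2k$ groups of this size. So a given group contains a term with
$|X_{N,i}|>\epsilon$ with probability at least $\eta/(2k)$. By conditional independence and
Jensen's inequality, all $k$ groups contain such a term with probability at least
$\{\eta/(2k)\}^k$. On this event, select the first such term in each group. With probability at
least $2^{-k-1}$ over the signs, the selected signed terms are positive and the sum of the others
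is nonnegative. Hence
\[
\P(X_N^\varepsilon>k\epsilon)\ge\frac12\Big(\frac\eta{4k}\Big)^k,\qquad
\limsup_Ne_{k\epsilon/2}(X_N^\varepsilon)\ge\frac{k^2\epsilon^2}8\Big(\frac\eta{4k}\Big)^k .
\]
For large $k$, this contradicts the upper bound $K\exp\{-k^2\epsilon^2/(4K)\}$.

\textbf{Proof of (ii) and (iii).} For real $y$ and $\epsilon>0$, Taylor's formula gives
\[
\big|\E[e^{\mathrm iyX_N}\mid\mathcal G_N]-e^{-y^2s_N^2/2}\big|
\le\epsilon|y|^3s_N^2+y^2k_N\E\big[X_{N,1}^2\one\{|X_{N,1}|>\epsilon\}\mid\mathcal G_N\big]
+y^4s_N^4/k_N .
\]
By \eqref{eq:jensen}, $s_N^2$ is uniformly integrable. By (i), the left side thus tends to zero
in probability. Consider any subsequence along which $s_N\dto s$. Along it, $X_N\dto s\gamma$,
where $\gamma$ is standard normal and independent of $s$. Fatou's lemma gives
$e_t(s\gamma)\le Ke^{-t^2/K}$ for all $t$. On the other hand, for $a>0$,
\[
e_t(s\gamma)\ge\P(s>a)\,\P(a|\gamma|>t+1).
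\]
Letting $t\to\infty$ shows that $s\le K^{1/2}$ almost surely. If $X_N$ is asymptotically bounded,
then $e_t(s\gamma)=0$ for some $t$, so $s=0$. These conclusions hold for every subsequential
limit, and the uniform integrability of $s_N^2$ gives (ii) and (iii).
\end{proof}

\subsection{Normality and consistency each give sub-Gaussian tails}

Let $B\subseteq V$ consist only of rows or only of columns. For $v\in B$, put
\[
X_v^B=\sum_{A:\,A\cap B=\{v\}}F_A,\qquad X^B=\sum_{v\in B}X_v^B .
\]
Distinct vertices of $B$ have no attached variable in common. Thus, given $x_{V\setminus B}$, the
variables $X_v^B$ are i.i.d.\ and centered. Consider the following property.
\begin{description}
\item[(S)] For every sequence of such sets $B=B_N$, the sequence $X^B$ is asymptotically
sub-Gaussian.
\end{description}
To derive (S) from consistency, we use the next inequality. It is a discrete relative of the
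reverse local Poincar\'e inequality for diffusion semigroups \citep[see][Ch.~4]{BGL}.

\begin{lemma}\label{lem:half}
Let $\mathsf P=2^{-|V|}\sum_{S\subseteq V}\E_S$ and
$\bar F=\mathsf PF=\sum_A2^{-|A|}F_A$. Then, almost surely,
\[
\mathsf PJ\ge2\sum_{v\in V}(\partial_v\bar F)^2 .
\]
\end{lemma}

\begin{proof}
We have $J=F^2-\sum_{A\cap A'=\es}F_AF_{A'}$, and each product in this sum lies in the range of
$\pi_{A\cup A'}$. Since $\E_S[F^2]\ge(\E_SF)^2$, it follows that
\[
\E_SJ\ge\sum_{A\cap A'\ne\es}\one\{A\cup A'\subseteq S\}F_AF_{A'} .
\]
Average over $S$, and use the fact that a set of size $k\ge1$ has $2^{k-1}$ subsets of odd size,
whereas the empty set has none. This gives
\[
\mathsf PJ\ge\sum_{A\cap A'\ne\es}2^{|A\cap A'|}\bar F_A\bar F_{A'}
=2\sum_{|T|\text{ odd}}\Big(\sum_{A\supseteq T}\bar F_A\Big)^2 .
\]
Keeping only the singletons $T$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:S}
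Each of (a) and (b) implies (S).
\end{lemma}

\begin{proof}
Assume (a). Since $\E[F^2]=1$, the sequence $F^2$ is uniformly integrable, so
$e_t(F)\to e_t(\gamma)$ for a standard normal $\gamma$. Lemma~\ref{lem:mult} with
$b(k)=\one\{k=1\}$ gives $X^B\preceq F$, and (S) follows.

Assume (b). By \eqref{eq:Vu} and \eqref{eq:wick}, $(1-\Xi)_+$ is bounded in $L^2$. It tends to
zero in probability, hence in $L^1$. Since $\E[\Xi]=1$, we get
$\E|\Xi-1|=2\E[(1-\Xi)_+]\to0$. By Lemma~\ref{lem:Vu}, $\E|J-1|\to0$ as well.
Lemma~\ref{lem:half} and the inequality $(\sqrt y-1)_+^2\le(y-1)_+$ now give
\[
e_1\big((\partial_v\bar F)_{v\in V}\big)\le\E[(\mathsf PJ-1)_+]\le\E|J-1|\to0 .
\]
Apply Lemma~\ref{lem:mult} to this vector with the set $V$ and $b(k)=2^k$, and then with the set
$B$ and $b(k)=\one\{k=1\}$. The coordinate indexed by $v\in B$ becomes $X_v^B$. Hence the vector
$(X_v^B)_{v\in B}$ is asymptotically bounded.

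We can therefore write this vector as $y+y'$, where $|y|\le t_0$ for a fixed $t_0>0$ and
$\E|y'|^2\to0$. For independent signs, $\sum_v\varepsilon_vy'_v\to0$ in $L^2$. By Hoeffding's
inequality, $\P(|\sum_v\varepsilon_vy_v|>t)\le2\exp\{-t^2/(2t_0^2)\}$. Thus
$\sum_v\varepsilon_vX_v^B$ is asymptotically sub-Gaussian, and so is $X^B$ by \eqref{eq:sym}.
\end{proof}

\subsection{Sub-Gaussian tails give the criterion}

The next two lemmas complete the proof of Theorem~\ref{thm:main}. In both proofs, $N$ is large
and $B$ is a set of $\lfloor m/3\rfloor$ rows. Under (S), Lemma~\ref{lem:iid} applies to $X^B$.

\begin{lemma}
If (S) holds, then $\lambda_N(\epsilon)\to0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Fix $v\in B$ and let $\mathcal A=\{A:A\cap B=\{v\}\}$. Lemma~\ref{lem:iid}(i) gives
$e_\epsilon(X_v^B)=o(1/m)$ for every $\epsilon>0$. For each $S\subseteq V$,
Lemma~\ref{lem:mult} gives
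\[
\sum_{A\in\mathcal A}(-1)^{|A\cap S|}F_A\preceq X_v^B,
\]
with a constant that does not depend on $S$. When $S$ is uniformly distributed, the mean square
of the left side over $S$ is $Q^2:=\sum_{A\in\mathcal A}F_A^2$. By \eqref{eq:jensen},
$Q\preceq X_v^B$. By \eqref{eq:et}, $\E[Q^2;Q>\epsilon]=o(1/m)$ for every $\epsilon>0$.

For $T\in\mathcal A$, put $Q_T^2=\sum_{A\in\mathcal A,\,A\supseteq T}F_A^2$. Then $Q_T\le Q$ and
$\sum_TQ_T^2\le2^dQ^2$. For $A\supseteq T$, the variable $\E_T[F_A^2]$ depends on $A$ only
through its type. Among the supersets of $T$ of a given type $\alpha\le(p,q)$, a proportion at
least $1/C$ belongs to $\mathcal A$. Hence $\rho_T\le C(\E_T[Q_T^2])^{1/2}$, and
\eqref{eq:jensen} gives
\[
\sum_{T\in\mathcal A}e_\epsilon(\rho_T/C)\le\sum_{T\in\mathcal A}e_\epsilon(Q_T)
\le2^d\,\E[Q^2;Q>\epsilon]=o(1/m).
\]
For each type $\alpha\le(p,q)$ with at least one row, $\mathcal A$ contains at least
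$\nu_\alpha/(Cm)$ sets of type $\alpha$. So the sum of $e_\epsilon(\rho_T/C)$ over all $T$
containing a row tends to zero. Exchanging rows and columns handles the other nonempty sets, and
\eqref{eq:et} concludes the proof.
\end{proof}

\begin{lemma}
If (S) holds, then $\kappa_N\to0$.
\end{lemma}

\begin{proof}
Fix nonzero types $\alpha,\beta$ with $\alpha+\beta\le(p,q)$, and write $g=g_{\alpha\beta}$. We
may discard the indices $N$ at which $g=0$. Exchanging rows and columns if necessary, we may also
assume that $\alpha$ has a row. Let $V'\subseteq V\setminus B$ consist of $\lfloor m/3\rfloor$
rows and $\lfloor n/3\rfloor$ columns. We construct a statistic on $V'$ that is asymptotically
bounded and whose variance controls $\|g\|_\op$.

\textbf{(i)} Let $a$ be a leading left singular function of $g$, so that $\|a\|_2=1$ and
$\|\int a(x)g(x,\cdot)\,dx\|_2=\|g\|_\op$. As $a$ lies in the range of the operator $g$, it
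inherits two properties from $g$: it is symmetric, and $\pi_Aa(x_A)=a(x_A)$ for $A$ of type
$\alpha$. Let $\mathcal A$ be the family of sets $A\subseteq V\setminus V'$ of type $\alpha$ with
$|A\cap B|=1$. Then $|\mathcal A|\ge\nu_\alpha/C$. Put
\[
\Psi=|\mathcal A|^{-1/2}\sum_{A\in\mathcal A}a(x_A),\qquad H=\E_{V'}[X^B\Psi].
\]
The variable $\Psi$ is independent of $x_{V'}$, and $\E[\Psi^2]=1$. With
$s^2=\E_{V\setminus B}[(X^B)^2]$, the Cauchy--Schwarz inequality gives
$H^2\le\E_{V'}[s^2]$. By Lemma~\ref{lem:iid}(ii) and \eqref{eq:jensen}, $H$ is asymptotically
bounded.

\textbf{(ii)} Let $A\in\mathcal A$. Then $\E_{V'}[F_{A'}a(x_A)]=0$ unless $A'\setminus V'=A$.
Indeed, otherwise some vertex outside $V'$ belongs to exactly one of $A$ and $A'$, and we can
integrate out its attached variables first. Therefore
\[
H=\sum_{T\subseteq V'}H_T,\qquad H_T=|\mathcal A|^{1/2}\,\E_T[F_{A\cup T}\,a(x_A)],
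\]
where the last expression does not depend on $A\in\mathcal A$. It is annihilated by
$\E_{V\setminus v}$ for every $v\in T$, so it is indeed $\pi_TH$. In particular, $H$ has degree
at most $d$. Each $H_T$ is a symmetric function of $x_T$ determined by the type of $T$, and for
type $\beta$ we have $\|H_T\|_2^2=|\mathcal A|\,\|g\|_\op^2$.

\textbf{(iii)} Let $B'$ consist of half of the rows of $V'$ if $\beta$ has a row, and of half of
its columns otherwise, rounding down. By Lemma~\ref{lem:mult}, $H'=\sum_{|T\cap B'|=1}H_T$ is
asymptotically bounded. Given $x_{V\setminus B'}$, it is a sum of $|B'|\to\infty$ centered
i.i.d.\ variables. Lemma~\ref{lem:iid}(iii) gives $\E[H'^2]\to0$. At least $\nu_\beta/C$ sets of
type $\beta$ occur in $H'$, so
\[
\nu_\alpha\nu_\beta\|g\|_\op^2\le C\,\E[H'^2]\to0 .\qedhere
\]
\end{proof}

\section{Graph quantities and lower bounds}\label{sec:S-props}

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:S-compare}

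\textbf{Proof of (i).} Apply \eqref{eq:link} to $A\cup B$, of type $\alpha+\beta=(r,c)$.
Conditioning on $(x_A,x_B)$ removes the graphs with an edge between $A$ and $B$. Thus
$\sigma(m)_r(n)_c\,g_{\alpha\beta}$ is the sum of $p_G$ over the graphs $G=G_1\sqcup G_2$, where
$G_1$ and $G_2$ have vertex sets $A$ and $B$. Each such $p_G$ belongs to
$\mathcal M_{G_1}\otimes\mathcal M_{G_2}$. It is therefore obtained from the sum by composing on
both sides with orthogonal projections. So the operator norm of the sum lies between the maximum
and the sum of the $\|p_G\|_\op$. Since $\nu_\alpha\nu_\beta/\{(m)_r(n)_c\}^2\asymp w_G$,
\[
\kappa^2\asymp\max_{G=G_1\sqcup G_2}\sigma^{-2}w_G\|p_G\|_\op^2 .
\]
The first three inequalities now follow from $w_G\|p_G\|_2^2\le\sigma^2$ and
\[
\|p_G\|_\op^4\le\|p_G\|_{S_4}^4\le\|p_G\|_\op^2\|p_G\|_2^2\le\|p_G\|_2^4 .
\]
Under (K), the functions $\bar p_G$ lie in a compact subset of the unit sphere of $L^2$. The
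operator norm is continuous and positive on this set, hence bounded away from zero. This gives
$D_N=O(\kappa_N^2)$.

\textbf{Proof of (ii).} For $A$ of type $\alpha$, \eqref{eq:link} and
$w_G\|p_G\|_2^2\le\sigma^2$ give $\nu_\alpha F_A^2\le C\sum_G\bar p_G^{\,2}$, where $G$ has
vertex set $A$. A set $T$ of type $\beta$ has at most $C\nu_\alpha/\nu_\beta$ supersets of type
$\alpha$, and they all give the same $\E_T[F_A^2]$. Hence $X_\beta:=\nu_\beta\rho_T^2$ is at most
$C$ times a sum of at most $C$ variables $\E_T[\bar p_G^{\,2}]$. So $X_\beta$ is uniformly
integrable under (UI), and $\E[X_\beta^2]\le CC_{\mathrm{M4}}$ under (M4). Both claims follow
from $\nu_\beta\ge L_N$ and
\[
\lambda_N(\epsilon)=\sum_{\beta\ne0}\E[X_\beta;X_\beta>\epsilon^2\nu_\beta],\qquad
\Lambda_N=\sum_{\beta\ne0}\nu_\beta^{-1}\E[X_\beta^2].
\]
\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:S-lower}

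Let $h$ be the average of the entries of the subarray, so that $U_N$ is the mean of the array. We
use the first law below when $\tau\ge L_N^{-1/2}$, and the second otherwise. In both cases,
$\|\Xi-1\|_2\ge\E[F\Xi]$ by the Cauchy--Schwarz inequality.

\textbf{(i)} Let $Y_{ij}=\sqrt m\,a_i+\sqrt n\,b_j+\tau\sqrt{mn}\,a_ib_j$, where the $a_i$ and
$b_j$ are independent standard normal variables. Then $U_N=X+X'+\tau XX'$, with $X,X'$
independent and standard normal. We have $\sigma^2=2+\tau^2$, $\kappa=\tau/\sigma$ and
$\Upsilon=2\tau^4/\sigma^4$, and (M4) holds with constant $9$. By \eqref{eq:Vu}, with $i$ a row
and $j$ a column,
\[
\E[F\Xi]=\E[F^3]-2\sum_{i,j}\E[F_{\{i,j\}}F_{\{i\}}F_{\{j\}}]
=\frac{6\tau-2\tau}{\sigma^3}=\frac{4\tau}{\sigma^3}.
\]
After a rotation, $U_N=\sqrt2\,\gamma+\tau(\gamma^2-\gamma'^2)/2$, with $\gamma,\gamma'$
independent and standard normal. For $\tau\le1$, this is nonpositive when
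$-2\sqrt2/\tau\le\gamma\le0$, and also when $0<\gamma\le\tau/4$ and $|\gamma'|\ge1$. For small
enough $\tau_0$, it follows that $\P(F\le0)-1/2$ is at least a constant multiple of $\tau$. Since
$\{F\le0\}\subseteq\{\Zh\le0\}$, this bounds both Kolmogorov distances from below.

\textbf{(ii)} By symmetry, assume $m\le n$. Let $Y_{ij}=a_i$, where the $a_i$ are independent
Bernoulli variables with parameter $1/3$. Then $\kappa=\Upsilon=0$, and (M4) holds with constant
$3/2$. By \eqref{eq:Vu}, $\E[F\Xi]=\E[F^3]=(2m)^{-1/2}$ and $\Vu=U_N(1-U_N)/(m-1)$. Thus $F$ and
$\Zh$ are both functions of the binomial variable $mU_N$. Each has an atom whose mass is at least
a constant multiple of $m^{-1/2}$, and its Kolmogorov distance to a continuous law is at least
half of this mass.\qed

\end{document}
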